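\documentclass[aps,prb,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Interactions slow down the relaxation of two-level systems in amorphous solids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tunneling two-level systems (TLSs) with random $1/r^3$ interactions form a ``TLS-glass.'' A numerical mean-field study [O.~Asban {\it et al.}, Phys. Rev. B {\bf 95}, 144207 (2017)] found a $1/\lambda$ distribution of relaxation rates $\lambda$, and concluded that interactions make the relaxation faster. Here we treat the many-body master equation without the mean-field approximation, and find the opposite effect. We prove that the linear response never builds up faster than that of independent TLSs. For a broad distribution of tunneling amplitudes we reduce the relaxation function exactly to a static quantity, at any temperature and interaction strength, with an error that is uniform in the system size. The $1/\lambda$ law acquires a slowly varying amplitude, which we obtain in closed form at strong disorder. Interactions increase the half-life of the relaxation by a positive power of the ratio of the largest to the smallest bare rate.
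\end{abstract}

\maketitle

\section{Introduction}

Below about one kelvin, very different glasses share a nearly linear specific heat and a nearly quadratic thermal conductivity \cite{Zeller}. The standard tunneling model (STM) \cite{AHV,Phillips} attributes this behavior to two-level systems (TLSs), with a flat distribution of the asymmetry $\Delta$ and of the logarithm of the tunneling amplitude $\Delta_0$. A TLS relaxes through phonons at a rate proportional to $\Delta_0^2$ \cite{Jackle}, so independent TLSs relax logarithmically in time. TLSs also interact, through strain and electric fields. The interaction causes spectral diffusion \cite{Black} and a slow drift of the dielectric constant after a change of bias \cite{Rogge}, and it has been resolved for a single pair using a superconducting qubit \cite{Lisenfeld}.

The dynamics of interacting TLSs has been studied by an expansion in pairs, which led to the dipole gap \cite{Burin}, by Monte Carlo simulations \cite{Carruzzo}, and by simulations of small quantum systems \cite{Artiaco}; see Ref.~\onlinecite{YuReview} for a review. Rigorous relaxation estimates exist for the short-range random field Ising ferromagnet with equal bare rates, under conditions that ensure decay of correlations \cite{EEGP}.

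The work closest to ours is that of Asban, Amir, Imry, and Schechter \cite{Asban}. They solved the mean-field equations of the TLS-glass numerically and kept the diagonal part of the linearized rate equation. They found a $1/\lambda$ distribution of rates, which moves to higher values as the interaction grows. The electron glass (EG) \cite{Amir} showed the reverse trend, and they concluded that the sign of the effect depends on the system. They also asked whether more exact methods would confirm these findings.

In this paper we address this question analytically, using the master equation for all $2^N$ configurations of $N$ TLSs. We obtain three results. First, each TLS relaxes no faster than an isolated TLS with the same occupation, Eq.~(\ref{single}). This gives bounds by the noninteracting model at all times, Eqs.~(\ref{Rbound}) and (\ref{Cbound}). Second, for a broad distribution of $\Delta_0$ we determine the relaxation function exactly, Eqs.~(\ref{limit}) and (\ref{Cinf}), with no assumption of weak coupling, high temperature, or a spectral gap. It follows that interactions slow the relaxation by a power of the width of the range of bare rates, Eq.~(\ref{half}). Third, we evaluate the relaxation function at strong disorder, Eq.~(\ref{strong}).

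Several of our tools come from other contexts. Bounding a correlation function by its initial slope is a classical method for kinetic Ising models \cite{Halperin}. The picture of fast variables that equilibrate at fixed slow ones is familiar \cite{Coolen}, and the resulting ensemble is that of random pinning \cite{Cammarota}. To justify this picture at all temperatures we adapt an information-theoretic argument of El Alaoui and Montanari \cite{EM}, and combine it with the thermal area law \cite{Wolf} and the perturbation lemma of Holley and Stroock \cite{HS}.

The paper is organized in the following way. Section~\ref{model} defines the model and the static quantities we need. In Sec.~\ref{dynamics} we obtain the relaxation function and the distribution of rates. Section~\ref{effect} treats their dependence on interactions and disorder. We compare with mean-field theory in Sec.~\ref{comparison} and conclude in Sec.~\ref{summary}. The longer proofs are given in the appendices.

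\section{The TLS-glass model}
\label{model}

We consider $N$ TLSs at arbitrary fixed positions in three dimensions. No two are closer than a distance that we take as the unit of length. The Hamiltonian is that of Ref.~\onlinecite{Asban},
\begin{equation}
\mathcal{H}_{TG}=\sum_i\left(\Delta_iS^z_i+\Delta_{0i}S^x_i\right)-\sum_{i<j}J_{ij}S^z_iS^z_j .
\end{equation}
The couplings $J_{ij}$ are centered Gaussians of variance $J^2/r_{ij}^6$. The asymmetries have a centered Gaussian density $p_W$ of standard deviation $W$, and we write $P=p_W(0)=1/(\sqrt{2\pi}W)$. The flat distribution of the STM is the limit $W\to\infty$. The variables $\ln\Delta_{0i}$ are uniform in an interval. All these random variables are independent, and an overline denotes the average over them. The number $z=\max_i\sum_{j\ne i}r_{ij}^{-6}$ is bounded by an absolute constant.

We work to lowest order in $\Delta_0$, as is appropriate for $\Delta_0\ll T$. The states are then the configurations $\sigma_i=2S_i^z=\pm1$, with energy
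\begin{equation}
H(\sigma)=\frac12\sum_i\Delta_i\sigma_i-\frac14\sum_{i<j}J_{ij}\sigma_i\sigma_j .
\end{equation}
Angular brackets denote averages in the Gibbs distribution $\mu\propto e^{-\beta H}$, where $\beta=1/T$. This distribution does not depend on the tunneling amplitudes.

Two energy splittings must be distinguished. The instantaneous splitting $E_i=\Delta_i-X_i$, with $X_i=\frac12\sum_jJ_{ij}\sigma_j$, depends on the configuration. The thermodynamic splitting $\cE_i$ is defined by the exact occupation,
\begin{equation}
\langle\sigma_i\rangle=-\tanh\frac{\beta\cE_i}{2},\qquad v_i\equiv\Var\sigma_i=\sech^2\frac{\beta\cE_i}{2}.
\end{equation}
Summing over the other TLSs gives
\begin{equation}
\label{cavity}
\cE_i=\Delta_i+h_i,\qquad h_i=T\ln\frac{\langle e^{-\beta X_i/2}\rangle_{\rm cav}}{\langle e^{\beta X_i/2}\rangle_{\rm cav}},
\end{equation}
where the cavity average is taken with TLS $i$ removed. The field $h_i$ does not depend on $\Delta_i$. It is an odd function of the vector of couplings $(J_{ij})_j$, and $|\partial h_i/\partial J_{ij}|\le1/2$. The Gaussian Poincar\'e inequality \cite{BLM}, $\Var F\le\sum_j\Var(J_{ij})\,\overline{(\partial F/\partial J_{ij})^2}$, therefore yields
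\begin{equation}
\label{hbound}
\overline{h_i^2}\le zJ^2/4 .
\end{equation}
Equations (\ref{cavity}) and (\ref{hbound}) remain valid if some variances are lowered. They also remain valid if some of the other TLSs are held in given states, and $h_i$ is then independent of the asymmetries of those TLSs as well.

We also need a notion of partial equilibrium. For a set $A$ of TLSs, let $\langle\sigma_i|\sigma_A\rangle$ be the thermal average at a fixed configuration of $A$, and define
\begin{equation}
q_i(A)=\big\langle\langle\sigma_i|\sigma_A\rangle^2\big\rangle-\langle\sigma_i\rangle^2 .
\end{equation}
This quantity increases with $A$, and equals $v_i$ when $i\in A$. Now let $S$ contain each $j\ne i$ independently with probability $1-x$. Including $S$ in the average, we set
\begin{equation}
v(x)=\frac1N\sum_i\overline{v_i-q_i(S)} .
\end{equation}
Thus $\beta v(x)$ is the static susceptibility of a TLS when a fraction $x$ of the others is free to move, and the rest are frozen in an equilibrium configuration. The function $v(x)$ is nondecreasing, and it is constant for $J=0$.

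\section{Dynamics}
\label{dynamics}

We use the one-phonon transition rates \cite{Jackle,Asban}, evaluated at the instantaneous splitting. A flip of TLS $i$ that changes the energy by $\delta H=-\sigma_iE_i$ occurs at the rate
\begin{equation}
\Gamma_i\,\frac{\beta\,\delta H}{e^{\beta\delta H}-1},\qquad \Gamma_i=a\Delta_{0i}^2T ,
\end{equation}
where $a$ is a material constant. The upward and downward rates add up to $\Gamma_i\kappa(E_i)$, with
\begin{equation}
\kappa(E)=\beta E\coth(\beta E/2)\ge2 .
\end{equation}
Under the Pauli master equation an observable $f(\sigma)$ evolves as $e^{-t\cL}f$, where
\begin{equation}
\label{generator}
\cL=\sum_i\Gamma_i\,\kappa(E_i)\,(1-\Pi_i),
\end{equation}
and $\Pi_i$ is the thermal average over $\sigma_i$ with all other TLSs fixed. The operator $\cL$ is self-adjoint and nonnegative for the scalar product $(f,f')=\langle ff'\rangle$. Its eigenvalues are the exact relaxation rates $\lambda$.

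With $\delta\sigma_i=\sigma_i-\langle\sigma_i\rangle$, the relaxation function is
\begin{equation}
C_i(t)=(\delta\sigma_i,e^{-t\cL}\delta\sigma_i),\qquad C(t)=\frac1N\sum_i\overline{C_i(t)} .
\end{equation}
It describes the response to a weak field that couples to the TLSs with independent random signs. When the field is switched off, the polarization per TLS and per unit field decays as $\beta C(t)$. When it is switched on, the polarization grows as $R(t)=\beta[C(0)-C(t)]$.

We first bound $C_i(t)$ in a given sample. Introduce
\begin{equation}
\label{M}
M(b,b')=\frac{bb'\ln(b/b')}{b-b'}=\int_0^1\frac{bb'\,dp}{pb+(1-p)b'} .
\end{equation}
This function is concave, because it is an average of weighted harmonic means. Also $M(b,b')\le\sqrt{bb'}$, because the logarithmic mean exceeds the geometric mean. For $p_j=1/(1+e^{\beta E_j})$ one has $\kappa(E_j)p_j(1-p_j)=M(p_j,1-p_j)$. Hence
\begin{equation}
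\label{form}
(f,\cL f)=\sum_j\Gamma_j\big\langle M(p_j,1-p_j)(\nabla_jf)^2\big\rangle ,
\end{equation}
where $\nabla_jf=f|_{\sigma_j=1}-f|_{\sigma_j=-1}$. Since $\langle p_i\rangle=1/(1+e^{\beta\cE_i})$, concavity gives
\[
(\delta\sigma_i,\cL\,\delta\sigma_i)\le4\Gamma_iM(\langle p_i\rangle,1-\langle p_i\rangle)=\Gamma_i\kappa(\cE_i)v_i .
\]
Now $C_i(t)/v_i$ is an average of $e^{-\lambda t}$ over a probability distribution of rates, and we have just bounded the mean of that distribution. By Jensen's inequality,
\begin{equation}
\label{single}
C_i(t)\ge\sech^2\frac{\beta\cE_i}{2}\;e^{-\Gamma_i\kappa(\cE_i)t}.
\end{equation}
The right-hand side is the relaxation function of an isolated TLS with splitting $\cE_i$. This bound holds for every set of couplings, asymmetries and tunneling amplitudes.

We next use the broad distribution of the bare rates. Let
\begin{equation}
L=\ln\frac{\Gamma_{max}}{\Gamma_{min}},\quad \Gamma_i=\Gamma_{max}e^{-x_iL},\quad t_x=\frac{e^{xL}}{\Gamma_{max}} .
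\end{equation}
The $x_i$ are independent and uniform in $[0,1]$. At time $t_x$ the slow TLSs, those with $\Gamma_jt_x<1$, form the set $S_x=\{j:x_j>x\}$. One may expect these to be frozen and the others to be in equilibrium with them. This is not obvious at low temperature, where the fast TLSs are themselves an interacting glass. In App.~\ref{appA} we prove that it is nevertheless correct: for all $N$, $T$, $J$, $W$ and $L\ge1$,
\begin{equation}
\label{limit}
\frac1N\sum_i\int_0^1\!dx\;\overline{|C_i(t_x)-q_i(S_x)|}\le K\,\frac{1+\beta^2J^2}{L^{1/4}},
\end{equation}
where $K$ is an absolute constant. The thermodynamic limit may therefore be taken before $L\to\infty$.

TLS $i$ belongs to $S_x$ with probability $1-x$. Averaging $q_i(S_x)$, we find that $C(t_x)$ approaches
\begin{equation}
\label{Cinf}
C_\infty(x)=v(1)-x\,v(x).
\end{equation}
Both functions are monotone in $x$, so the integrated bound also gives a pointwise one. If $\delta$ denotes the right-hand side of Eq.~(\ref{limit}), averaging over a window of length $\sqrt\delta$ gives, for $\sqrt\delta\le x\le1-\sqrt\delta$,
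\begin{equation}
\label{pointwise}
C_\infty(x+\sqrt\delta)-\sqrt\delta\le C(t_x)\le C_\infty(x-\sqrt\delta)+\sqrt\delta .
\end{equation}

The distribution of rates follows. Write $C(t)=\int\rho(\lambda)e^{-\lambda t}d\lambda$, and let $\mathcal N(\lambda)$ be the weight of the rates not exceeding $\lambda$. Then
\[
e^{-1/L}\mathcal N(1/Lt)\le C(t)\le\mathcal N(L/t)+e^{-L},
\]
so $\mathcal N(1/t_x)$ approaches $C_\infty(x)$ as well. Coarse-grained over intervals of $\ln\lambda$ that are a fixed fraction of $L$, the distribution is
\begin{equation}
\label{rho}
\rho(\lambda)=\frac{v(x)+xv'(x)}{L\,\lambda},\qquad x=\frac1L\ln\frac{\Gamma_{max}}{\lambda}.
\end{equation}
The $1/\lambda$ form thus survives, with an amplitude that is at least $v(0)/L$ and depends on $\lambda$ only through $x$.

\section{Effect of interactions and disorder}
\label{effect}

In this section we compare the TLS-glass with the model at $J=0$ and the same $T$, $W$ and bare rates. Quantities of that model carry a superscript $0$.

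\subsection{Bounds at all times}

Equation (\ref{single}) gives $C_i(0)-C_i(t)\le\psi(\Delta_i+h_i)$, where
\[
\psi(E)=\frac{2\beta E}{\sinh\beta E}\cdot\frac{1-e^{-\Gamma_i\kappa(E)t}}{\kappa(E)} .
\]
Both factors are even in $E$ and decrease with $|E|$. The same is true of $p_W$, and the convolution of two such functions is largest at the origin. Since $h_i$ does not depend on $\Delta_i$, the average of $\psi(\Delta_i+h_i)$ over $\Delta_i$ is at most its value for $h_i=0$. Therefore
\begin{equation}
\label{Rbound}
R(t)\le R^0(t)\quad\text{for all }t .
\end{equation}
This step uses nothing about the couplings, and applies to any symmetric unimodal distribution of $\Delta$. Letting $t\to\infty$ gives $C(0)\le C^0(0)$.

The smaller response could be due merely to a smaller total weight, so we also bound the decay itself. For any even function $\varphi\ge0$,
\begin{align*}
\int p_W(E-h)\varphi\,dE&=e^{-h^2/2W^2}\!\!\int p_W(E)\cosh\frac{Eh}{W^2}\,\varphi\,dE\\
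&\ge e^{-h^2/2W^2}\!\!\int p_W(E)\,\varphi\,dE .
\end{align*}
We apply this to the right-hand side of Eq.~(\ref{single}), and average over $h_i$ using Jensen's inequality and Eq.~(\ref{hbound}). The result is
\begin{equation}
\label{Cbound}
C(t)\ge e^{-zJ^2/8W^2}\,C^0(t)\quad\text{for all }t .
\end{equation}
The same inequality holds for the normalized functions $C(t)/C(0)$ and $C^0(t)/C^0(0)$. For the flat distribution of the STM the prefactor equals one, and interactions cannot speed up the relaxation at any time. Equations (\ref{Rbound}) and (\ref{Cbound}) hold for every $N$, $T$ and $L$.

\subsection{Shift of the distribution of relaxation rates}
\label{shift}

For large $L$ the slowing down is strict, at any $W$. Equation (\ref{Cinf}) can be written as
\begin{equation}
\label{normalized}
\frac{C_\infty(x)}{C_\infty(0)}=1-x+x\,\frac{v(1)-v(x)}{v(1)} .
\end{equation}
Independent TLSs give $1-x$, and the last term is nonnegative because $v$ is nondecreasing. Physically, a TLS that has just become mobile is still held by its frozen neighbors. It completes its relaxation only when they move, so part of its weight is transferred to their lower rates.

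Suppose that $J>0$, and that at least half of the TLSs have a neighbor within a fixed distance $r_1$. We show in App.~\ref{appB} that
\begin{equation}
\label{strict}
v(1)-v(x)\ge c\,(1-x),
\end{equation}
where $0<c\le1$ depends on $\beta J$, $\beta W$ and $r_1$, but not on $N$. As $v(1)\le1$, the ratio (\ref{normalized}) is at least $1-x+cx(1-x)$. At $x=1/2+c/5$ this is at least $1/2+c/100$. Moreover, $v(1)=C(0)$ is bounded away from zero by Eq.~(\ref{Cbound}).

Define the half-life $t_h$ by $C(t_h)=C(0)/2$. Equation (\ref{pointwise}) gives $\ln(\Gamma_{max}t_h)\ge[1/2+c/5-o(1)]L$, while for $J=0$ it gives $\ln(\Gamma_{max}t_h^0)=[1/2+o(1)]L$. Hence
\begin{equation}
\label{half}
\frac{t_h}{t_h^0}\ge\left(\frac{\Gamma_{max}}{\Gamma_{min}}\right)^{c/6}
\end{equation}
for all $L$ above a threshold that does not depend on $N$.

\subsection{Strong disorder}

For $W\to\infty$ at fixed $J$ and $T$ the function $v(x)$ can be calculated. In App.~\ref{appC} we prove that, uniformly in $N$ and $x$,
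\begin{equation}
\label{strong}
\frac{C_\infty(x)}{C_\infty(0)}=(1-x)(1+\epsilon x)+O\!\left(\frac{T^2}{W^2}\right).
\end{equation}
The constant in the error term depends only on $\beta J$, and
\begin{equation}
\label{eps}
\epsilon=\frac PN\sum_{i\ne j}\overline{\left[J_{ij}\coth\frac{J_{ij}}{2T}-2T\right]} .
\end{equation}
The parameter $\epsilon$ is positive and of order $1/W$. It increases with $J$ and decreases with $W$ and $T$. To first order in $\epsilon$, the coarse-grained amplitude in Eq.~(\ref{rho}) is proportional to $1+\epsilon(2x-1)$, so the relaxation curve is a parabola in $\ln t$. The half-life is multiplied by $(\Gamma_{max}/\Gamma_{min})^{\epsilon/4}$, to the same order in the exponent.

For a homogeneous sample of density $n_0$ and $J\gg T$, the pairs with $|J_{ij}|>T$ dominate the sum. With logarithmic accuracy,
\begin{equation}
\epsilon\simeq\frac{4\pi}{3}\sqrt{\frac2\pi}\;n_0PJ\ln\frac JT .
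\end{equation}
This logarithm, and the role of pairs made of a fast and a slow TLS, are known from Burin's theory of the dipole gap \cite{Burin}. Equations (\ref{strong}) and (\ref{eps}) give the full relaxation curve for arbitrary $J/T$, with a bound on the contribution of all larger clusters.

\section{Comparison to the mean-field theory}
\label{comparison}

In Ref.~\onlinecite{Asban} each TLS decays at the rate $\Gamma_i\kappa(E_i^{MF})$, where $E_i^{MF}$ is a self-consistent energy, and all TLSs are given equal weight. Interactions open a gap in the distribution of $E_i^{MF}$ and broaden it. Both changes raise $\kappa$, and this is the reported speed-up. We discuss the two changes in turn, and then the weights.

The splitting that enters the exact bound (\ref{single}) is $\cE_i$. By Eq.~(\ref{cavity}) its density is a mixture of Gaussians of width $W$. The second derivative of this density is at most $P/W^2$ in magnitude, so it has no gap on scales smaller than $W$. The mean-field energy includes the field of the polarization that a TLS induces in its own neighbors. This is the Onsager reaction, which must be subtracted to obtain the thermodynamic field, as is known for the EG \cite{Muller}.

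The broadening is real, and it can raise the rates of TLSs with $|\cE_i|\gg T$. These carry an exponentially small weight in the response to a field, and Eq.~(\ref{Rbound}) shows that they cannot speed it up.

For a broad distribution of rates, the slowing down does not depend on the choice of weights. Consider the equal-weight function $N^{-1}\sum_i\overline{C_i(t)/v_i}$. Equation (\ref{hbound}) gives $\overline{\cE_i^2}\le W^2+zJ^2/4$, so the probability that $v_i$ is very small is small, uniformly in $N$. Since $|C_i-q_i|\le v_i$, Eq.~(\ref{limit}) implies that the equal-weight function approaches $N^{-1}\sum_i\overline{q_i(S_x)/v_i}$. By $v_i\le1$ and Eq.~(\ref{strict}), this is again at least $1-x+cx(1-x)$.

In contrast, a diagonal rate equation with energies independent of the $\Gamma_i$ always gives $1-x$ at large $L$. Changing the energies shifts $\ln\lambda$ by an amount that does not grow with $L$. The feedback between TLSs, which such an equation omits, shifts the median of $\ln\lambda$ downward by an amount proportional to $L$. The TLS-glass is therefore slowed by interactions, as was found numerically for the EG \cite{Asban,Amir}.

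Two other findings of Ref.~\onlinecite{Asban} are supported. Stronger disorder makes the relaxation faster, in the sense that it reduces $\epsilon$. The relaxation is also local: the bounds of App.~\ref{appA} are unchanged if all TLSs outside a cube of side $L^{1/4}$ are frozen.

\section{Summary and conclusions}
\label{summary}

We have studied the many-body master equation of TLSs with random $1/r^3$ interactions and one-phonon transitions. The response is bounded at all times by that of independent TLSs. For a broad distribution of tunneling amplitudes the relaxation function is $v(1)-xv(x)$, at every temperature and uniformly in the system size. This establishes a coarse-grained $1/\lambda$ law beyond mean field, and reverses the mean-field conclusion about the effect of interactions.

Our results concern small deviations from thermal equilibrium. They do not include coherent flips of resonant pairs, which provide an additional relaxation channel at very low temperatures \cite{BMP}. The error bound in Eq.~(\ref{limit}) is asymptotic, and is too weak to be numerically useful at the value $L\approx28$ of Ref.~\onlinecite{Asban}, whereas Eqs.~(\ref{single}), (\ref{Rbound}) and (\ref{Cbound}) apply there as they stand. It would be useful to find the true rate of convergence, and to learn whether Eq.~(\ref{rho}) also holds on intervals of $\ln\lambda$ of order one at all temperatures.

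\appendix

\section{Separation of time scales}
\label{appA}

In this appendix we prove Eq.~(\ref{limit}). The symbol $K$ denotes absolute constants. Divide space into cubes of side $\ell=L^{1/4}$, with a uniformly random offset. Let $B$ be the set of TLSs in one cube, $B^c$ its complement, and $n=|B|\le K\ell^3$. Define
\begin{gather*}
V_B=-\frac14\sum_{j<k\in B}J_{jk}\sigma_j\sigma_k,\quad \omega=\beta(\max V_B-\min V_B),\\
\eta=[\omega+\ln(8nL^2)]/L .
\end{gather*}
Each of the $2^n$ values of $V_B$ is a centered Gaussian of variance at most $nzJ^2/32$. The expected maximum of $m$ centered Gaussians of variance at most $s$ does not exceed $\sqrt{2s\ln m}$. Hence
\begin{equation}
\label{omega}
\overline{\omega}\le K\beta J\ell^3 .
\end{equation}
We fix a sample and a site $i\in B$, and use the definition of $S_x$ for all real $x$.

{\it Upper bound.} Let $F=B\setminus S_{x-\eta}$, and let $\Pi_F$ be the thermal average over $F$ with all other TLSs fixed. The conditional distribution of $\sigma_F$ has the form $\mu'=w\nu$, where $\nu$ is a product distribution and $w\propto e^{-\beta V_F}$. Since $V_F$ is the uniform average of $V_B$ over $\sigma_{B\setminus F}$, we have $\max w/\min w\le e^\omega$. Following Ref.~\onlinecite{HS}, for any $f$,
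\begin{align*}
\Var_{\mu'}f&\le(\max w)\Var_\nu f\\
&\le(\max w)\sum_{j\in F}\big\langle(f-\Pi_jf)^2\big\rangle_\nu\\
&\le e^\omega\sum_{j\in F}\big\langle(f-\Pi_jf)^2\big\rangle_{\mu'} .
\end{align*}
The second step is the Efron--Stein inequality \cite{BLM}. For a product distribution it states that $\Var f\le\sum_j\langle(f-f_j)^2\rangle$, for any functions $f_j$ independent of $\sigma_j$. Averaging over the TLSs outside $F$ gives $\sum_{j\in F}(1-\Pi_j)\ge e^{-\omega}(1-\Pi_F)$.

For $j\in F$ we have $\Gamma_jt_x\ge e^{\eta L}$. Dropping the other terms of Eq.~(\ref{generator}), which are nonnegative, we obtain $t_x\cL\ge L(1-\Pi_F)$. Operator inversion reverses order, so
\[
e^{-t_x\cL}\le(1+t_x\cL)^{-1}\le\Pi_F+\frac{1-\Pi_F}{1+L},
\]
and therefore
\begin{equation}
\label{upper}
C_i(t_x)\le q_i(S_{x-\eta}\cup B^c)+1/L .
\end{equation}

{\it Lower bound.} Let $A=S_{x+\eta}\cap B$ and $f=\langle\delta\sigma_i|\sigma_A\rangle$, so that $(f,f)=(\delta\sigma_i,f)=q_i(A)$. Only $j\in A$ contribute to Eq.~(\ref{form}). For these $\Gamma_jt_x\le1/(8nL^2)$, $|\nabla_jf|\le2$ and $M\le1/2$. Thus $t_x(f,\cL f)\le1/(4L^2)$. As $(1-e^{-y})^2\le y$ for $y\ge0$, it follows that $\|(1-e^{-t_x\cL})f\|\le1/(2L)$. Using $0\le e^{-t_x\cL}\le1$ and $\|\delta\sigma_i\|\le1$,
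\begin{align}
C_i(t_x)&\ge2(\delta\sigma_i,e^{-t_x\cL}f)-(f,e^{-t_x\cL}f)\nonumber\\
&\ge q_i(S_{x+\eta}\cap B)-1/L .
\label{lower}
\end{align}

{\it Comparison of the bounds.} The number $q_i(S_x)$ lies between the two values of $q_i$ in Eqs.~(\ref{upper}) and (\ref{lower}). These are monotone functions of $x$ with values in $[0,1]$. Removing the shifts by $\eta$ therefore changes each integral over $x$ by at most $\eta$, and
\begin{equation}
\label{sandwich}
\int_0^1|C_i(t_x)-q_i(S_x)|\,dx\le2\eta+\frac1L+\int_0^1D_i(x)\,dx,
\end{equation}
where $D_i(x)=q_i(S_x\cup B^c)-q_i(S_x\cap B)$.

If $i\in S_x$, then $D_i=0$. Otherwise $D_i$ is the mean square change of $\langle\sigma_i|\sigma_{S_x\cap B}\rangle$ when $\sigma_{B^c}$ is also fixed. Pinsker's inequality \cite{BLM} states that the relative entropy of two distributions on $\{\pm1\}$ is at least half the squared difference of their means. In both cases, then,
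\[
D_i(x)\le2I(\sigma_i;\sigma_{B^c}\,|\,\sigma_{S_x\cap B\setminus\{i\}}),
\]
where $I$ is the conditional mutual information in $\mu$.

The right-hand side does not depend on $x_i$. Integrating it over $x$ is thus the same as setting $x=x_i$ and averaging over $x_i$. The conditioning is then on the TLSs of $B$ that are slower than $i$. The chain rule, applied from the slowest TLS to the fastest, sums these terms to $I(\sigma_B;\sigma_{B^c})$. This is the argument of Ref.~\onlinecite{EM}, with the logarithm of time in the role of the erasure probability. It gives
\begin{equation}
\label{chain}
\sum_{i\in B}\int_0^1\overline{D_i(x)}\,dx\le2\,\overline{I(\sigma_B;\sigma_{B^c})}.
\end{equation}

{\it Area law.} The free energy of $\mu$ does not exceed that of the product of its marginals on $B$ and $B^c$. As in Ref.~\onlinecite{Wolf}, this means that
\[
I(\sigma_B;\sigma_{B^c})\le\frac\beta4\sum_{j\in B,\,k\notin B}J_{jk}\Cov(\sigma_j,\sigma_k).
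\]
Direct differentiation gives
\[
\frac{\partial\Cov(\sigma_j,\sigma_k)}{\partial J_{jk}}=\frac\beta4\left[v_jv_k-\Cov(\sigma_j,\sigma_k)^2\right]\le\frac\beta4 .
\]
Gaussian integration by parts therefore bounds the average of each term by $\beta^2J^2/(16r_{jk}^6)$. Two TLSs fall in different cubes with probability at most $\sqrt3\,r_{jk}/\ell$, and $\sum_kr_{jk}^{-5}\le K$. Averaging also over the offset, we find
\begin{equation}
\label{area}
\sum_B\overline{I(\sigma_B;\sigma_{B^c})}\le KN\beta^2J^2/\ell .
\end{equation}

We now sum Eq.~(\ref{sandwich}) over $i$, average, and use Eqs.~(\ref{omega}), (\ref{chain}) and (\ref{area}). The left-hand side of Eq.~(\ref{limit}) is at most
\[
K\left[\frac{\beta^2J^2}{\ell}+\frac{\beta J\ell^3+1+\ln(\ell L)}{L}\right].
\]
With $\ell=L^{1/4}$ this is Eq.~(\ref{limit}).

\section{Lower bound on the shift}
\label{appB}

Here we prove Eq.~(\ref{strict}). Let $r_{ij}\le r_1$. With probability $1-x$ the set $S$ contains $j$, and then
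\[
q_i(S)\ge q_i(\{j\})=\Cov(\sigma_i,\sigma_j)^2/v_j\ge\Cov(\sigma_i,\sigma_j)^2 .
\]
It suffices to bound the average of the last expression from below.

The marginal distribution of the pair is a Gibbs distribution with asymmetries $\Delta_i+b_1$, $\Delta_j+b_2$ and coupling $J_{ij}+b_3$. The shifts $b_1,b_2,b_3$ do not depend on $\Delta_i$, $\Delta_j$ or $J_{ij}$. At $J_{ij}=0$, the field (\ref{cavity}) on TLS $i$ for fixed $\sigma_j=\pm1$ is $b_1\mp b_3/2$, and likewise for TLS $j$. Equation (\ref{hbound}) then gives $\overline{b_1^2+b_2^2+b_3^2}\le zJ^2$. With probability at least $1/2$, the shifts therefore lie in a ball of radius $\sqrt{2z}J$.

The covariance vanishes only when $J_{ij}+b_3=0$. The average of its square over $\Delta_i$, $\Delta_j$ and $J_{ij}$ is thus a positive continuous function of $(b_1,b_2,b_3,r_{ij})$. It has a positive minimum on the compact set given by this ball and $1\le r_{ij}\le r_1$. Equation (\ref{strict}) follows, with $c$ equal to one quarter of the minimum. (In the radius we may replace $z$ by its absolute upper bound.)

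\section{Expansion at strong disorder}
\label{appC}

In this appendix we prove Eq.~(\ref{strong}). We set $T=1$. The symbol $K$ and the $O$ terms now involve constants that depend only on $J$. Fix a TLS $i$ and a set $S$ that does not contain it.

{\it Integration over $\Delta_i$.} Let $Q_\pm(s)$ be the probability of the configuration $s$ of $S$, given $\sigma_i=\pm1$. It does not depend on $\Delta_i$. With $p=1/(1+e^{\cE_i})$ and $Q_p=pQ_++(1-p)Q_-$, Bayes' rule gives
\[
q_i(S)=4p^2(1-p)^2\sum_s(Q_+-Q_-)^2/Q_p .
\]
Since $|d\Delta_i|=dp/[p(1-p)]$, we have $\int q_i(S)\,d\Delta_i=4\Phi$, where
\begin{align}
\Phi(Q_+,Q_-)&=\int_0^1\!dp\;p(1-p)\sum_s\frac{(Q_+-Q_-)^2}{Q_p}\nonumber\\
&=1-\sum_sM(Q_+,Q_-).
\label{Phi}
\end{align}
The second form follows from Eq.~(\ref{M}) on substituting $Q_+=Q_p+(1-p)(Q_+-Q_-)$ and $Q_-=Q_p-p(Q_+-Q_-)$. Using $|p_W(\Delta)-P|\le\pi P^3\Delta^2$, $q_i\le\sech^2(\cE_i/2)$ and Eq.~(\ref{hbound}), we obtain
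\begin{equation}
\label{step1}
\overline{q_i(S)}=4P\,\overline\Phi+O(P^3),\qquad\overline{v_i}=4P+O(P^3).
\end{equation}

{\it Derivatives of $\Phi$.} Write $y_j=J_{ij}$, and let $\nu$ be the Gibbs distribution with TLS $i$ removed. The $Q_\pm$ are marginals of $\nu_\pm\propto\nu\exp(\pm\sum_jy_j\sigma_j/4)$. Set
\[
a_j=(\Var_{\nu_+}\sigma_j)^{1/2}+(\Var_{\nu_-}\sigma_j)^{1/2}.
\]
We claim that any derivative of $\Phi$ with respect to the $y$'s, of order at most four, is bounded by $Ka_j$ if it contains $\partial_j=\partial/\partial y_j$.

Up to a constant factor, a derivative of $\ln Q_\pm(s)$ is a joint cumulant in $\nu_\pm(\cdot|s)$ minus the same cumulant in $\nu_\pm$. It is therefore bounded by $K$. If it contains $\partial_j$, we may replace $\sigma_j$ by $\sigma_j-\langle\sigma_j\rangle_{\nu_\pm}$ without changing it. It is then bounded by $K[d_\pm(s)+a_j]$, where $d_\pm(s)$ is the mean of $|\sigma_j-\langle\sigma_j\rangle_{\nu_\pm}|$ in $\nu_\pm(\cdot|s)$. Note that $\sum_sQ_\pm d_\pm^2\le a_j^2$.

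The logarithm of the integrand in Eq.~(\ref{M}) has bounded derivatives with respect to $\ln b$ and $\ln b'$. The corresponding derivatives of $M$ are thus at most $KM\le K\sqrt{bb'}$. By the chain rule, the derivative of $\Phi$ is bounded by $K\sum_s\sqrt{Q_+Q_-}\,(d_++d_-+a_j)$. The Cauchy--Schwarz inequality completes the proof of the claim.

Next we average $a_j$. By Eq.~(\ref{cavity}) at fixed $\sigma_i$, $a_j$ is a sum of two terms of the form $\sech[(\Delta_j+h)/2]$, with $h$ independent of $\Delta_j$. Hence $\overline{a_j}\le4\pi P$.

For $j\ne k$, let $h_j^*$ be the largest magnitude of the field (\ref{cavity}) on TLS $j$, over the four states of $(\sigma_i,\sigma_k)$. Define $h_k^*$ in the same way. Neither depends on $\Delta_j$ or $\Delta_k$, and both have bounded second moments by Eq.~(\ref{hbound}). In each of the four states, $\sigma_j$ has the sign of $\Delta_j$ with probability at most $e^{h_j^*-|\Delta_j|}$. Therefore $a_j\le4\min\{1,e^{(h_j^*-|\Delta_j|)/2}\}$. Integrating over $\Delta_j$ and $\Delta_k$ gives
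\[
\overline{\min(a_j,a_k)}\le\overline{\sqrt{a_ja_k}}\le16P^2\,\overline{(h_j^*+4)(h_k^*+4)}\le KP^2 .
\]

{\it Reduction to pairs.} Regard $\overline\Phi$ as a function of the variances $s_j$ of the $y_j$, which we raise from zero to their actual values. These satisfy $\sum_js_j\le zJ^2$. For Gaussian variables $\partial\overline\Phi/\partial s_j=\frac12\overline{\partial_j^2\Phi}$. The preceding estimates then give
\[
\left|\frac{\partial\overline\Phi}{\partial s_j}\right|\le KP,\qquad\left|\frac{\partial^2\overline\Phi}{\partial s_j\partial s_k}\right|\le KP^2\quad(j\ne k).
\]
Also $\Phi=0$ when all $y_j$ vanish. Let $\Phi_j$ be the value of $\Phi$ when only $y_j$ is nonzero. Switching on the variances one at a time, we obtain
\begin{equation}
\label{additive}
\overline\Phi\le KP,\qquad\overline\Phi=\sum_j\overline{\Phi_j}+O(P^2).
\end{equation}

{\it A single pair.} Let $y=y_j$, and let $u=\Delta_j+h$ be the thermodynamic splitting of TLS $j$ in $\nu$. Under $\nu_\pm$ the probability of $\sigma_j=1$ is $\pi_\pm=1/(1+e^{u\mp y/2})$. Let $\phi(u,y)$ be the function (\ref{Phi}) for these two distributions of $\sigma_j$. Then $\phi=1-m(u)-m(-u)$, with
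\[
m(u)=M(\pi_+,\pi_-)=\frac{e^{-u}}{2\sinh(y/2)}\ln\frac{1+e^{u+y/2}}{1+e^{u-y/2}} .
\]
Integration by parts gives $\int_{-U}^Um\,du=U+1-(y/2)\coth(y/2)+o(1)$ as $U\to\infty$. Hence
\begin{equation}
\label{G}
\int\phi\,du=G(y)\equiv y\coth(y/2)-2\le y^2/6 .
\end{equation}

Suppose that $j\in S$. Then $Q_\pm(s)=\nu_\pm(\sigma_j)\,\nu(s|\sigma_j)$, and $\Phi_j=\phi$ because $M$ is homogeneous of degree one. The function $\phi$ vanishes to second order at $y=0$, so the bound on $\partial_j^2\Phi$ gives $\phi\le Ky^2\min\{1,e^{|y|/4-|u|/2}\}$. Replacing $p_W(\Delta_j)$ by $P$ as before, we find
\[
\overline{\Phi_j}=P\,\overline{G(J_{ij})}+O(s_jP^3).
\]

Suppose that $j\notin S$. Then $Q_\pm=\pi_\pm Y_++(1-\pi_\pm)Y_-$, where $Y_\pm$ is the distribution of $\sigma_S$ in $\nu$ given $\sigma_j=\pm1$. With $r=p\pi_++(1-p)\pi_-$ we have $Q_p\ge r(1-r)(Y_++Y_-)$. The first form of Eq.~(\ref{Phi}), applied first to $Q_\pm$ and then to $Y_\pm$, gives
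\[
\Phi_j\le\phi\sum_s\frac{(Y_+-Y_-)^2}{Y_++Y_-}\le6\,\phi\;\Phi(Y_+,Y_-).
\]
The last factor does not depend on $\Delta_j$ or $y$. It is the function $\Phi$ of TLS $j$ in the system without TLS $i$, so its average is at most $KP$ by Eq.~(\ref{additive}). With Eq.~(\ref{G}) this yields $\overline{\Phi_j}=O(s_jP^2)$.

Inserting both cases in Eqs.~(\ref{additive}) and (\ref{step1}), we arrive at
\[
\overline{q_i(S)}=4P^2\sum_{j\in S}\overline{G(J_{ij})}+O(P^3).
\]
Each $j$ belongs to $S$ with probability $1-x$. Therefore $[v(1)-v(x)]/v(1)=\epsilon(1-x)+O(P^2)$, and Eq.~(\ref{normalized}) becomes Eq.~(\ref{strong}).

\end{document}
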